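\documentclass[preprintnumbers,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{A geodesically complete model for black hole collapse and evaporation with backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-singular black hole whose formation and evaporation both follow from semiclassical field equations. The model is a spherically symmetric dilaton gravity with Schwarzschild asymptotics and the self-dual area function of the loop black hole, coupled to conformal fields in the Polyakov approximation. For ingoing radiation of arbitrary profile and arbitrarily large mass, we prove that the solution exists globally, is globally hyperbolic, is timelike and null geodesically complete, and has bounded curvature invariants. No inner horizon forms. The Bondi mass decreases to zero, and Hawking's law holds with a uniform relative error down to vanishing mass. The proof rests on a positive mass theorem that survives the backreaction.
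\end{abstract}
\maketitle

\section{Introduction}

Classical collapse ends in a singularity, and Hawking radiation \cite{Haw} slowly removes the horizon that hides it. Quantum gravity is expected to cure the singularity. To find out what the space-time then looks like, one needs a model that can be followed from the first infalling matter to the end of evaporation.

Hossenfelder, Modesto and Pr\'emont-Schwarz \cite{HMP} built such a model from the self-dual loop black hole \cite{Mod}, by a method close to Hayward's \cite{Hay}. They let the mass parameter depend on a null coordinate and fixed its decrease by the Stefan-Boltzmann law. The resulting metric is not a solution of the underlying equations, and its geodesic completeness was not shown. It also has an inner horizon, which is unstable \cite{BMM}.

These difficulties have persisted. Regular Vaidya metrics are now known to solve covariant field equations \cite{BC,ZC}, but the negative flux that shrinks the black hole is still prescribed. Recent loop-inspired models likewise use a quasi-static evaporation law \cite{BF}. Inner horizons amplify classical perturbations and vacuum energy even when their lifetime is finite \cite{CR1,FZ,CR2}, and the solvable models with infinite lifetime studied in \cite{Class} all have a Cauchy horizon.

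Backreaction on regular black holes has long been studied in two dimensions \cite{BO,LO}. The work closest to ours is that of Barenboim, Frolov and Kunstatter \cite{BFK}. They solved the semiclassical equations numerically for a Bardeen-like black hole, found a regular evolution for microscopic masses, and left large masses open. Possible endpoints of a related model were classified in \cite{Eas} under assumptions on the asymptotics. A different route is to give the quantum fields a negative central charge \cite{GMNP}.

Here we use the field equations of \cite{BFK}, with ordinary matter and a new choice of their free function. The theory has one length $\ell$ and $N$ quantum fields, and we assume
\begin{equation}
\ep=\frac{N}{12\pi\ell^2}\le\frac1{200}~, \label{eps}
\end{equation}
for which $\ell^2\ge 6N$ in Planck units suffices. For ingoing radiation of any total mass $M$ we prove the following.
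\begin{enumerate}
\item[(i)] The semiclassical equations have a global smooth solution. Its mass function is positive once the collapse has begun. There is one apparent horizon, and no inner horizon or anti-trapped region.
\item[(ii)] The four-dimensional space-time is globally hyperbolic, and all its timelike and null geodesics are complete. Every polynomial invariant of the Riemann tensor is bounded.
\item[(iii)] If the influx stops, the Bondi mass $M_B$ decreases from $M$ to zero. After an exponentially decaying transient, it obeys Hawking's law at the temperature $M_B/[2\pi(4M_B^2+\ell^2)]$, with a relative error $O(\ep)$ that is uniform in mass and time.
\end{enumerate}
No adiabatic approximation or expansion in $\hbar$ is made in solving the equations. We know of no earlier model with Schwarzschild asymptotics for which completeness has been proved in the presence of backreaction. As in \cite{BFK}, the quantum matter is treated in the two-dimensional Polyakov approximation, and the action is postulated and not derived from quantum gravity.

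Section \ref{static} introduces the action and its static solutions. In section \ref{collapse} we add matter, prove positivity of the mass and obtain the global solution. Section \ref{thermo} derives the evaporation law, and section \ref{evap} treats completeness and the causal structure. Two technical steps are in the appendix. We take the signature $(-,+,+,+)$ and $\hbar=c=G_N=1$.

\section{The regular static metric}
\label{static}

The spheres of the loop black hole have area $4\pi H$ with $H=x^2+\ell^4/x^2$. Here $x>0$ is the radial coordinate of \cite{HMP}, and $\ell^2$ stands for their $a_0$. We keep this function, which is invariant under $x\to\ell^2/x$, and introduce
\begin{equation}
r=x-\ell^2/x\in\mathbb R~,\qquad H=r^2+2\ell^2~.
\end{equation}
A prime will always mean $d/dr$. We consider metrics $ds^2=g_{ab}dx^adx^b+H(r)d\Omega$, where the two-metric $g$ and the scalar $r$ are governed by
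\begin{equation}
I=\frac12\int d^2x\sqrt{-g}\,\Big[\Phi R+\Phi''\big((\nabla r)^2+1\big)\Big]~,\qquad
\Phi=\frac{x^2}{2}+\ell^2\ln\frac{x}{\ell}~. \label{action}
\end{equation}
For $\ell=0$ this is the spherically reduced Einstein-Hilbert action. Since $\Phi'=x$, the static vacuum solutions are \cite{BFK}
\begin{equation}
ds^2=-\Big(1-\frac{2M}{x}\Big)dt^2+\Big(1-\frac{2M}{x}\Big)^{-1}dr^2+H\,d\Omega~. \label{stat}
\end{equation}
They differ from the Schwarzschild metric by relative terms of order $\ell^2/x^2$.

For $M>0$ there is a single horizon, at $x=2M$. Behind it the spheres shrink to a minimal size and then expand forever. Interiors of this general kind have appeared in \cite{FMM,TMB,BrF}. The surface gravity is
\begin{equation}
\kappa_H=\frac{M}{4M^2+\ell^2}~. \label{kH}
\end{equation}
As in \cite{HMP}, the temperature $\kappa_H/2\pi$ has Hawking's value at large mass and vanishes with the mass. This particular form was also obtained in \cite{CMN} from a generalized uncertainty principle. The entropy $2\pi\Phi$ is the classical one plus a logarithm.

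For $M=0$ the metric is the Ellis wormhole \cite{Ell} with a throat of size $\ell$, which is complete. It will be the state before the collapse. The corresponding limit of the loop metric is singular. With $m=0$ in \cite{HMP}, the coordinate $x$ is affine along radial null geodesics, and they reach $x=0$ with $R_{\mu\nu}k^\mu k^\nu\simeq-4/x^2$. Using Minkowski space before the collapse instead makes $H$ discontinuous.

From now on we set $\ell=1$ and abbreviate
\begin{equation}
p=x'=\frac{x^2}{1+x^2}~,\qquad z=1-p=\frac{p}{x^2}~,\qquad E=\frac xp=x+\frac1x~,\qquad \ep_1=\frac{\ep}{1-\ep}~.
\end{equation}
Note that $p'=2p^3/x^3$.

\section{Collapse}
\label{collapse}

We write the two-metric as $-e^{2\rho}du\,dv$ and denote partial derivatives by subscripts. We add ingoing null dust with mass profile $m(v)$, and $N$ conformal fields described by the Polyakov action \cite{Pol}. The profile is smooth and non-decreasing, vanishes for $v\le0$, is positive for $v>0$, has bounded derivative, and tends to $M<\infty$. The quantum fields start in their vacuum. The field equations are then those of \cite{BFK}, with $\ep$ equal to their $2\mu$:
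\begin{gather}
r_{uv}=-wZ~,\qquad \rho_{uv}=\gamma Z~,\qquad Z=r_ur_v+\tfrac14e^{2\rho}~, \label{evol}\\
-x(r_{uu}-2\rho_ur_u)=T_{uu}=\ep(\rho_{uu}-\rho_u^2)~,\qquad
-x(r_{vv}-2\rho_vr_v)=T_{vv}=\ep(\rho_{vv}-\rho_v^2)+m_v~. \label{cons}
\end{gather}
The coefficients are
\begin{equation}
W=x\sqrt{1-\ep z}~,\qquad w=\frac{W'}{W}=\frac px\,\frac{1-\ep z^2}{1-\ep z}~,\qquad
\gamma=\frac{p^3}{W^2}=\frac{p^2z}{1-\ep z}~,
\end{equation}
and they satisfy $xw=p+\ep\gamma$. The main reason for our choice of $\Phi$ is that $\gamma$ is positive.

For $v\le0$ the solution is the vacuum $\rho=0$, $r=(v-u)/2$. At past null infinity, $u\to-\infty$, we require that the fields approach these values and that $W(\frac12-r_v)\to m(v)$. The appendix shows that these data determine a smooth solution near $v=0$ and near past null infinity. We now work in the largest past set to which it extends.

As in the solvable two-dimensional models \cite{RST,BiC}, it helps to use $S=\Phi+\ep\rho$ and $Y=\int W dr$. They obey
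\begin{equation}
S_{uv}=-\tfrac14p\,e^{2\rho}~,\qquad Y_{uv}=-\tfrac14W'e^{2\rho}~, \label{SY}
\end{equation}
and the $vv$ constraint takes the two equivalent forms
\begin{equation}
S_{vv}-2\rho_vS_v=p\,r_v^2-\ep\rho_v^2-m_v~,\qquad \ep S_{vv}=S_v^2-Y_v^2-\ep m_v~. \label{Scons}
\end{equation}
The $uu$ constraint is the same without $m_v$.

The derivative $Y_u$ is negative at $v=0$ and decreases with $v$. So $r_u<0$ everywhere, and there is no anti-trapped region. We may therefore define
\begin{equation}
\alpha=-\frac{e^{2\rho}}{2r_u}~,\quad \chi=(\nabla r)^2=\frac{2r_v}{\alpha}~,\quad
b=-\frac{\rho_u}{r_u}~,\quad A=\frac{2\rho_v}{\alpha}~,\quad P=\frac{S_u}{r_u}=x-\ep b~.
\end{equation}
The mass function is $x(1-\chi)/2=2xe^{-2\rho}Z$, which equals $M$ for (\ref{stat}). With $c=\sqrt{1-\ep}$ one has $cW'\le p$. Hence $S_u-cY_u$, which is negative at $v=0$, decreases with $v$ as well. This gives
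\begin{equation}
P\ge cW\ge(1-\ep)x~,\qquad\text{that is,}\qquad b\le x~. \label{P}
\end{equation}

The quantum stress tensor has no definite sign, so the sign of $Z$ cannot be read off from the constraints. Positive energy theorems for CGHS-type models were given in \cite{PS,Bil}. We need one that holds pointwise, also inside the black hole. To this end we compare the mass function with a mass built from $S$. Let
\begin{equation}
\Delta=x^2-(\nabla S)^2=x^2-P(x\chi+\ep A)~,\qquad h=\frac{\Delta}{x}~,\qquad
\cE=\frac{\alpha\Delta}{P}=\frac{\alpha x^2}{P}-2S_v~.
\end{equation}
Classically $h=\cE=2m$. We also need the two ratios
\begin{equation}
\xi=\frac{PA}{\Delta}=\frac{2\rho_v}{\cE}~,\qquad y=\frac bh~.
\end{equation}
Let $D_-=r_u^{-1}\partial_u$ and $D_+=2\alpha^{-1}\partial_v$, so that $D_-r=1$ and $D_+r=\chi$. Then
\begin{gather}
1-\chi=\theta h/P~,\qquad \theta=1+\ep(\xi-y)~, \label{I1}\\
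D_+b=(1-\chi)(\gamma-wb)~,\qquad D_+\ln|r_u|=w(1-\chi)~,\qquad D_-\rho_v=-\frac{\theta\gamma\cE}{2x}~, \label{I2}\\
D_-\ln\frac\alpha P=\frac{\ep b^2-p}{P}~,\qquad D_-\cE=\frac{\ep\alpha b^2W^2}{P^2}~, \label{I3}\\
D_+\ln h=\ep A(\xi-z-\ep z\xi)+\frac{4Pm_v}{\alpha^2\Delta}
=\ep(1-\chi)\frac px\,\frac\xi\theta\Big(\frac\xi z-1-\ep\xi\Big)+\frac{4Pm_v}{\alpha^2\Delta}~. \label{I4}
\end{gather}
Equation (\ref{I1}) is the definition of $\Delta$ rearranged, and (\ref{I2}) follows from (\ref{evol}). The first equation in (\ref{I3}) is the $uu$ constraint, because $\alpha/P=-e^{2\rho}/(2S_u)$. The second follows from it and from $2D_-S_v=p\alpha$. For (\ref{I4}), differentiate $(\nabla S)^2=-4S_ue^{-2\rho}S_v$ with (\ref{SY}) and (\ref{Scons}) to get
\[
D_+\Delta=p\chi(x-P\chi)-\ep pA+\ep PA^2+4Pm_v/\alpha^2~,
\]
and insert $x(x-P\chi)=\Delta+\ep PA$.

We claim that for all $v>0$
\begin{equation}
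\Delta>0~,\qquad|\xi|<4~,\qquad|y|<4~. \label{boot}
\end{equation}
By the appendix this is true near $v=0$ and near past null infinity. If it failed somewhere, the failure points in the past of that point would form a compact set, and we could choose one with the smallest $u+v$. It therefore suffices to assume (\ref{boot}) in the past of a point, and to derive bounds which imply (\ref{boot}) at the point itself. We do so in four steps.

\emph{Signs.} By (\ref{boot}), $|\theta-1|\le0.04$, so (\ref{I1}) gives $\chi<1$ and $Z>0$. Then (\ref{evol}) shows that $\rho_u,\rho_v\ge0$. Hence $b,\xi,y\ge0$ and $P\le x$. By (\ref{I2}), $b$ cannot exceed $\max(\gamma/w)<\frac12$. Together with $b\le x$ this gives $b^2\le2p$.

Along an ingoing ray let $\cD=x\,d/dx=E D_-$. Equations (\ref{I2}) and (\ref{I3}) yield
\begin{equation}
-\cD\xi=\frac{\theta pz}{1-\ep z}+\lambda\xi~,\qquad
1-2\ep\le\cD\ln\Delta-\lambda\le\frac1{1-\ep}~, \label{xi}
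\end{equation}
where $\lambda=\cD\ln\cE=\ep xb^2W^2/(pP\Delta)$. From $b\le4\Delta/x$ and $b^2\le2p$ we have
\begin{equation}
0\le\lambda\le\ep_1\min\big(16\Delta/p,\;2x^2/\Delta\big)~. \label{lam}
\end{equation}

\emph{The ratio $\xi$ for $x\ge1$.} Here (\ref{lam}) gives $\lambda\le32\ep_1\Delta$ and $\lambda z\le2\ep_1/\Delta$. Put $F=z+(1+\Delta)^{-1}$. Since $-\cD z=2pz$, equation (\ref{xi}) implies
\[
-\cD F-\lambda F\ge2pz+\frac{(1-2\ep)\Delta-\lambda-\lambda z(1+\Delta)^2}{(1+\Delta)^2}~.
\]
Now $\lambda z(1+\Delta)^2\le2\lambda z(1+\Delta^2)\le\lambda+4\ep_1\Delta$. The numerator is thus at least $(1-2\ep-68\ep_1)\Delta>0$, and $-\cD(F-\xi)\ge\lambda(F-\xi)$. Near past null infinity $\xi<z<F$, by the appendix. Therefore
\begin{equation}
\xi\le z+\frac1{1+\Delta}\le\frac32\qquad(x\ge1)~. \label{xibound}
\end{equation}

\emph{The ratio $\xi$ for $x\le1$.} Put $q=h/x=\Delta/x^2$. Then $\lambda\le\ep_1\min(32q,2/q)\le8\ep_1$, and (\ref{xi}) gives
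\begin{equation}
\cD\ln q\le-0.9\qquad(x\le1)~. \label{q}
\end{equation}
Changing variables from $x$ to $q$,
\[
\int\lambda\,\frac{dx}{x}\le\frac{\ep_1}{0.9}\int_0^\infty\min(32q,2/q)\frac{dq}{q}=\frac{16\ep_1}{0.9}<0.1~.
\]
The source term in (\ref{xi}) integrates to less than $0.27$, because $\int_0^1pz\,dx/x=\frac14$. Hence $\xi\le e^{0.1}(1.5+0.27)<2$.

\emph{The ratio $y$.} With $0\le\xi\le2$ and $p/x\le w$, equation (\ref{I4}) gives $D_+\ln h\ge-3\ep w(1-\chi)$. So $h$ cannot reach zero at a finite point. Combining this with (\ref{I2}) and (\ref{I1}),
\[
D_+y\le\frac{(1-\chi)\gamma}{h}=\frac{\theta\gamma}{P}\le1.06\,\frac{p^3}{x^3}~.
\]
Wherever $y\ge3$ we have $h\le x/3$, so $\chi>0.6$ and $D_+p=2\chi p^3/x^3>D_+y$. Since $y$ is small near $v=0$, it can never reach $3+p$. Thus $y\le3+p<4$, which completes the proof of (\ref{boot}).

In particular the mass function is positive for $v>0$, and $0.98\le\theta\le1.01$. By (\ref{I3}), $\cE$ decreases inward from its value $2m(v)$ at infinity. Integrating the last equation in (\ref{I2}), we arrive at
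\begin{equation}
0<\cE\le2M~,\qquad0\le\rho_v\le Mz~,\qquad\rho_u\ge0~,\qquad\rho\ge0~. \label{main}
\end{equation}

It remains to control $\alpha$. Let $a=\alpha x/P=\cE/h$. Then $(1-\ep)a\le\alpha\le a$, and $a\to1$ at past null infinity. From (\ref{I3}),
\begin{equation}
D_-\ln a=\frac{\ep b}{P}\Big(b-\frac px\Big)~. \label{a}
\end{equation}
This implies $D_-a\le(x/W^2)D_-\cE$ and $-\ep_1z/4\le\cD\ln a\le2\ep_1$. Integrating from infinity,
\begin{equation}
1-\frac{2M}{(1-\ep)x}\le a\le p^{-\ep_1/8}~,\qquad a\ge\frac12\Big(1+\frac{5M}{x}\Big)^{-1/99}~. \label{abound}
\end{equation}
For the last bound we used $a\ge\frac12$ for $x\ge5M$, and $2\ep_1<1/99$. Since $\alpha(1-\chi)=\theta\cE/x$, it follows that
\begin{equation}
C^{-1}E^{-1/99}\le\alpha\le E^{1/99}~,\qquad-\frac{2M}{x}\le r_v\le\frac\alpha2~,\qquad
h\le4M\Big(1+\frac{5M}{x}\Big)^{1/99}~, \label{glob}
\end{equation}
with $C$ depending only on $M$. The last inequality is uniform in time, so there is no mass inflation.

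Global existence now follows. We have $\partial_v\ln x\ge-2Mz\ge-2M$, and $x$ decreases with $u$. So $r$ is bounded on any bounded part of the domain. By (\ref{main}) and (\ref{glob}), the same holds for $\rho$, $\rho_v$, $r_v$, $r_u=-e^{2\rho}/(2\alpha)$ and $\rho_u=-br_u$. A solution of the semilinear wave system (\ref{evol}) extends as long as it stays bounded together with its first derivatives. It therefore exists on the whole $(u,v)$ plane.

Finally, consider an ingoing ray with $v>0$. By (\ref{SY}), $Y_v=Wr_v$ strictly decreases with $u$, so $r_v$ has at most one zero. Also $Y_u(u,v)\le Y_u(u,0)$, which gives $Y\to-\infty$ and $x\to0$ as $u\to\infty$. By (\ref{q}), $h/x\to\infty$ there, so eventually $r_v<0$ and $S_v<0$. Each such ray thus crosses exactly one apparent horizon $r_v=0$. This proves (i).

\section{Thermodynamics}
\label{thermo}

Suppose now that $m(v)=M$ for $v\ge v_b$. We first find the outgoing rays that escape to $r=+\infty$.

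For $x\ge11M$, equations (\ref{main}), (\ref{abound}) and (\ref{I1}) give $h<x/4$ and $r_v>\frac14$. A ray therefore escapes if and only if it enters $x>11M$, which is an open condition. On the other hand, once $S_v\le0$ on a ray, (\ref{Scons}) keeps it so. Then $xr_v=S_v-\ep\rho_v\le0$, and the ray does not escape. Since $r_u<0$, the escaping rays are those with $u<u_H$ for some finite $u_H$. On them $S_v>0$, which means $h<x$.

Along an escaping ray $\alpha\to1$ and $\chi\to1$, while $\rho_v$, $D_+b$ and $D_+\ln h$ are $O(x^{-2})$. So the limits
\begin{equation}
\rho_\infty=\lim_{v\to\infty}\rho~,\qquad\kappa=\lim_{v\to\infty}b~,\qquad M_B=\lim_{v\to\infty}h/2>0
\end{equation}
exist, locally uniformly in $u$. They satisfy $0\le\kappa\le\min(\frac12,8M_B)$. The Bondi time is given by $d\bar u=e^{2\rho_\infty}du$. By (\ref{I3}) and (\ref{a}), $D_-h\to\ep\kappa^2$. Together with $r_u\to-e^{2\rho_\infty}/2$ this yields the exact relations
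\begin{equation}
\frac{dM_B}{d\bar u}=-\frac\ep4\kappa^2~,\qquad\frac{d\rho_\infty}{d\bar u}=\frac\kappa2~. \label{loss}
\end{equation}
Thus $\kappa$ is the peeling rate of the outgoing rays, and $M_B$ is a monotone Bondi mass of the type introduced in \cite{ATV}, see also \cite{QBM}. The mass function itself tends to $M_B-\ep\kappa/2$. Its rate of decrease is the usual Polyakov flux $\frac\ep4(\kappa^2+2\,d\kappa/d\bar u)$.

For $u\to-\infty$ we have $\rho=O(1/|u|)$ and $b=O(u^{-2})$, uniformly in $v$. So (\ref{I3}) gives $M_B\to M$ in this limit.

At the other end, $\bar u\to\infty$ as $u\to u_H$. Otherwise $\rho_\infty$ would stay bounded, by (\ref{loss}), and so would $|r_u|$ in the region $x\ge1$, $u<u_H$. The ray $u_H$ would then remain within a bounded distance in $r$ of an escaping ray, and would escape too. Hence ${\cal I}^+$ is complete, and $u=u_H$ is an event horizon.

To determine $\kappa$ we follow an escaping ray from $v=v_b$, with the parameter $d\sigma=\alpha\,dv/2$, so that $D_+=d/d\sigma$. Below, $C$ denotes numerical constants, independent of $\ep$ and of the profile. We call the part of the ray with $q=h/x\ge\frac14$ the near part, and the rest the far part.

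In the near part $\xi\le5z$, by (\ref{xibound}) if $x\ge1$ and by $\xi\le2$ if $x\le1$. So (\ref{I4}) gives
\begin{equation}
|D_+\ln h|\le9\ep w(1-\chi)~. \label{near}
\end{equation}
For $q\le\frac14$ one has $\chi\ge0.74$. It follows that $q$ decreases at $q=\frac14$, so the ray never returns from the far part. There, (\ref{I4}) and (\ref{xibound}) give
\begin{equation}
\Big|\frac{d\ln h}{d\ln x}\Big|\le10\ep\Big[q+\frac{\Delta}{(1+\Delta)^2}\Big]<\frac12~.
\end{equation}
Hence $q$ falls at least like $x^{-1/2}$, and $\Delta$ grows at least like $x^{1/2}$. Over the whole far part we obtain
\begin{equation}
\int|d\ln h|\le25\ep~,\qquad\int w(1-\chi)\,d\sigma\le C~. \label{far}
\end{equation}

This already shows that the evaporation is complete. Fix $u_1<u_H$ and put $x_1=\max(x(u_1,v_b),11M)$. Every escaping ray with $u\ge u_1$ crosses the interval $[x_1,2x_1]$ after $v_b$, and does so in its far part. The source term of $D_+b$ is positive and contributes there at least a fixed multiple of $M_B$. The subsequent damping is bounded by (\ref{far}). So $c_1M_B\le\kappa\le8M_B$ for $u\ge u_1$, with some $c_1>0$. By (\ref{loss}), $M_B$ tends to zero and is bounded above and below by multiples of $1/\bar u$ at late times. The black hole radiates exactly the energy $M$.

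For the sharp law we compare $b$ with
\begin{equation}
\bar b(x,h)=\kappa_H\,\frac{x(x+h)}{1+x^2}~,\qquad\kappa_H=\frac{h}{2(1+h^2)}~.
\end{equation}
This is its value in the Unruh state on the static background of mass $h/2$. For $h<x$ one has $\bar b\le2\kappa_H\le\frac12$, and the logarithmic derivatives of $\bar b$ with respect to $x$ and $h$ are at most $2$ in modulus. Direct differentiation shows that
\begin{equation}
\Big(1-\frac hx\Big)p\,\partial_x\bar b=\frac hx\Big(p^2z-\frac px\bar b\Big)~.
\end{equation}
Up to factors $1+O(\ep)$, the quantities $1-\chi$, $\gamma$ and $w$ equal $h/x$, $p^2z$ and $p/x$. The residual $J=D_+\bar b-(1-\chi)(\gamma-w\bar b)$ therefore obeys
\begin{equation}
|J|\le C\ep\,w(1-\chi)(\kappa_H+xpz)+C\kappa_H|D_+\ln h|~. \label{res}
\end{equation}
Let $n=\ln|r_u|$, so that $dn=w(1-\chi)d\sigma$. By (\ref{I2}), $D_+[(b-\bar b)e^n]=-Je^n$. Write $\kappa_H^\infty$ for the value (\ref{kH}) at mass $M_B$, which is the limit of $\bar b$. Since $|b-\bar b|\le\frac12$ at $v_b$,
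\begin{equation}
|\kappa-\kappa_H^\infty|\le|r_u(u,v_b)|\,e^{-2\rho_\infty}+\int|J|\,e^{n-n_\infty}d\sigma~.
\end{equation}

In the near part $xpz\le8\kappa_H$, so $|J|\,d\sigma\le C\ep\kappa_H\,dn$. By (\ref{near}) and (\ref{far}), $\kappa_H\le C\kappa_H^\infty e^{9\ep(n_\infty-n)}$. This part of the integral is thus at most $C\ep\kappa_H^\infty$.

In the far part $h$ stays within a factor $e^{25\ep}$ of $2M_B$. All terms of (\ref{res}) except the one with $xpz$ are then controlled by (\ref{far}). That term contributes at most $C\ep M_B\int pz\,dx/x=C\ep M_Bz(x_*)/2$, where $x_*$ is the start of the far part. Since $x_*\ge4h$, this too is at most $C\ep\kappa_H^\infty$.

Restoring $\ell$ in the main terms, we have shown that
\begin{equation}
\frac{dM_B}{d\bar u}=-\frac{N\kappa^2}{48\pi}~,\qquad
\Big|\kappa-\frac{M_B}{4M_B^2+\ell^2}\Big|\le C\ep\,\frac{M_B}{4M_B^2+\ell^2}+K\exp\Big(-\int_{-\infty}^{\bar u}\kappa\,d\bar u\Big)~. \label{law}
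\end{equation}
The constant $K=\sup_{u\le u_H}|r_u(u,v_b)|/\ell$ is finite and depends only on the collapse phase.

The last term is a short transient. From (\ref{loss}) and $\kappa\le\min(\frac12,8M_B)$, the exponential is bounded by both $e^{-8(M-M_B)/\ep}$ and $(M_B/M)^{1/(2\ep)}$, again with $\ell=1$. For a large black hole it has become negligible once a mass of order $\ep\ln(KM/\ep)$ has been lost, and it remains negligible to the end. Up to factors $1+O(\ep)$, the luminosity is then $N/(768\pi M_B^2)$ for $M_B\gg\ell$, and $M_B\simeq48\pi\ell^4/(N\bar u)$ at late times. This proves (iii).

\section{Collapse and Evaporation}
\label{evap}

We can now assemble the global picture. The results on completeness and curvature use only section \ref{collapse}, so they also cover an influx that never stops, such as a power-law tail.

The two-metric is conformal to the whole Minkowski plane, and the spheres are compact. The space-time is therefore globally hyperbolic, with Cauchy surfaces $u+v=\text{const}$.

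Consider a causal geodesic with affine parameter $\tau$ and angular momentum $L$. It satisfies $e^{2\rho}\dot u\dot v=V$, where $V=k+L^2/H$, with $k=1$ in the timelike and $k=0$ in the null case. The equations of motion are
\begin{equation}
\ddot v+2\rho_v\dot v^2=-\frac{V'}{2\alpha}~,\qquad\ddot u+2\rho_u\dot u^2=e^{-2\rho}V'r_v~. \label{geo}
\end{equation}
Here the positivity of the mass does its work. Since $\rho_u,\rho_v\ge0$, the terms quadratic in the velocities can only slow down a future-directed geodesic. Moreover $|V'|\le C/E$, so by (\ref{main}) and (\ref{glob}) both right-hand sides are bounded on the entire space-time. Thus $\dot u$ and $\dot v$ are non-negative and grow at most linearly in $\tau$. On a finite interval of $\tau$ the geodesic and its tangent stay in a compact set, and it can be continued.

Towards the past we write (\ref{geo}) as
\begin{equation}
\frac{d}{d\tau}(e^{2\rho}\dot v)=2\rho_uV+V'r_u~,\qquad\frac{d}{d\tau}(e^{2\rho}\dot u)=2\rho_vV+V'r_v~.
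\end{equation}
The past of any point consists of a vacuum region, a neighborhood of past null infinity, and a compact set. On all three, $\rho$ and the right-hand sides are bounded, so the same conclusion holds.

All causal geodesics are therefore complete. A globally hyperbolic and timelike geodesically complete space-time admits no extension, even with a merely continuous metric \cite{GLS}. In particular there is no Cauchy horizon.

The curvature of the two-metric is $R=2\gamma(1-\chi)=2\theta\gamma h/P$. By (\ref{glob}),
\begin{equation}
0\le R\le3h/E^3\le2M(1+5M)^{1/99}~.
\end{equation}
The remaining components of the four-dimensional Riemann tensor are estimated in the appendix, which completes the proof of (ii).

The causal diagram is a full diamond. The part $v\le0$ is the wormhole vacuum. The dust enters from the past null infinity of the side $r>0$, and an apparent horizon forms. The rays with $u<u_H$ reach a complete ${\cal I}^+$, where the mass drops from $M$ to zero in infinite time, as it does in \cite{HMP}. The rays with $u\ge u_H$ stay inside the black hole and also have infinite affine length. The partners of the Hawking quanta remain in this interior, and the state on each Cauchy surface is pure.

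Unlike the model of \cite{HMP}, ours has an event horizon, and the field equations leave no choice about this. By (\ref{Scons}), $\psi=e^{-S/\ep}$ is convex in $v$. The quantity $2\pi S$ is the generalized entropy. Once it decreases along an outgoing ray, $\psi$ grows at least linearly and $S\to-\infty$. The affine length of the ray is
\begin{equation}
\int e^{2\rho}dv=\int\psi^{-2}e^{-2\Phi/\ep}dv~,
\end{equation}
which would be finite if $\Phi$ were bounded below. This is the two-dimensional form of Wall's quantum singularity theorem \cite{Wall}. Our model escapes it through the logarithm in (\ref{action}). Indeed $\rho\ge0$ gives $\Phi\le S\to-\infty$, so these rays run to $x=0$, where the area is infinite. The interior opens into an expanding universe, at the price of a gravitational entropy that is unbounded below.

The proofs use the areal radius $\cR=\sqrt H$ only through the bounds $\cR\ge C^{-1}$, $|\cR'|\le C\cR/E$ and $|\cR''|\le C\cR/E^2$. They apply equally to $H=x^2+\ell^2$. In that case $r$ is a function of the area, and the interior spheres approach the radius $\ell$ instead of re-expanding.

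\section{Conclusions}

We have given a model in which collapse, Hawking radiation and backreaction are governed by one set of covariant equations, and we have proved that its solutions are non-singular for every mass. The mass function stays positive despite the negative quantum energy. This fixes the sign of the radial curvature, which in turn excludes any inner-horizon blueshift and makes the space-time causally complete. The evaporation law, which \cite{HMP} had to assume, is derived with a uniform error bound.

The result is limited to spherical symmetry and to quantum fields without backscattering. The curvature bound grows with the mass, and the scale $\ell$ has to satisfy (\ref{eps}) and is not fixed by the area gap of loop quantum gravity. Whether completeness persists for four-dimensional quantum fields remains open.

\section*{APPENDIX}

\emph{Data at past null infinity.} Write $r=(v-u)/2+\eta$ and $s=1+|u|$. Consider a strip $u\le u_1$, $0\le v\le v_1$ on which $\delta=\sup v/s$ is small. This can be arranged by taking $u_1$ very negative for given $v_1$, or $v_1$ small for given $u_1$. Equations (\ref{evol}) with our boundary conditions are equivalent to
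\begin{equation}
-W\eta_v=m(v)+\frac14\int_{-\infty}^uW'\big(2\eta_u+e^{2\rho}-1\big)du~,\qquad
\rho_v=\int_{-\infty}^u\gamma Z\,du~, \label{volt}
\end{equation}
with $\eta=\rho=0$ at $v=0$. Here $Z=\eta_u\eta_v+\frac12(\eta_u-\eta_v)+\frac14(e^{2\rho}-1)$.

We iterate on pairs $(\eta,\rho)$. The first equation gives a new $\eta_v$, which we use in $Z$ to get a new $\rho_v$. Both are then integrated from $v=0$. For large $s$ one has $W\sim s$, $W'\sim1$ and $\gamma\sim s^{-2}$. We use the norm
\begin{equation}
\sup\big(s|\eta_v|+s^2|\rho_v|+s^2|\eta_u|/v+s^3|\rho_u|/v\big)~.
\end{equation}
The old iterate enters only through $\eta$, $\rho$ and $\eta_u$, each of which carries a factor $v$. The map therefore sends a ball of radius $Cm(v_1)$ to itself, with Lipschitz constant $O(\delta)$, and it has a unique fixed point there. Differentiating (\ref{volt}) shows that the solution is smooth, and that further $v$-derivatives decay at the same rates in $s$.

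By (\ref{SY}), $\ep S_{vv}-S_v^2+Y_v^2$ is independent of $u$, and likewise with $u$ and $v$ exchanged. The $uu$ constraint holds at $v=0$. The $vv$ constraint holds at $u=-\infty$, where $xr_{vv}\to-m_v$. So both hold everywhere.

The solution at $v$ depends only on the profile up to $v$, so its size there is $O(m(v))$. Hence $Z=(1+O(\delta))\,m/(2W)$. Also $\cE\to2m$ at infinity, and (\ref{I3}) gives $\cE=2m(1+O(\delta))$. It follows that $\Delta>0$, that $y=O(\delta)$, and that
\[
0\le\xi=(1+O(\delta))\int_r^\infty\frac\gamma W\,dr\le\frac{(1+O(\delta))\,z}{2(1-\ep)^{3/2}}<z~.
\]
These are the starting estimates used in section \ref{collapse}.

\emph{Curvature.} Let $\beta=T_{uu}/(xr_u^2)$ and $t=4T_{vv}/(x\alpha^2)$. The null frame $(D_-,D_+)$ has $g(D_-,D_+)=2$. In it the Hessian of $r$ has diagonal components $-\beta$ and $-t$, and mixed component $w(1-\chi)$. Consequently
\[
D_-\chi=w(1-\chi)-\beta\chi~,\qquad D_+\chi=w\chi(1-\chi)-t~.
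\]
From (\ref{evol}) and (\ref{cons}), $\partial_vT_{uu}=\frac\ep4e^{2\rho}\partial_u[\gamma(1-\chi)]$, and the same holds with $u$ and $v$ exchanged. Using $xw=p+\ep\gamma$, these equations become
\begin{equation}
D_+\beta=-w(2-\chi)\beta+(1-\chi)G~,\qquad D_-\Big(\frac WxT_{vv}\Big)=\frac14\alpha^2W\chi(1-\chi)G~, \label{trans}
\end{equation}
where
\[
G=\frac\ep x(w\gamma-\gamma')=\frac{3\ep\gamma}{x}\Big(w-\frac{p'}p\Big)~,\qquad|G|\le\frac{3\ep_1w}{E^3}~.
\]
Since $\chi\le1$ and $\beta=0$ at $v=0$, the first equation gives $|\beta|\le\sup|G|/w<1$. In the second, $\alpha|\chi|\le CE$ and $\alpha W(1-\chi)\le3M$, so the right-hand side is $O(E^{-3})$ and integrable in $r$. As $T_{vv}\to m_v$ at past null infinity, $T_{vv}$ is bounded. With (\ref{glob}) we obtain $|t|\le CE^{1+2/99}$ and $|\chi|\le CE^{1+1/99}$, where $C$ now depends on $M$ and $\sup m_v$.

The Riemann tensor of the warped product is built from $R$, $(1-\cR'^2\chi)/\cR^2$ and $\nabla_a\nabla_b\cR/\cR$. The first two are bounded. The components of the third are
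\[
\frac{\cR''-\cR'\beta}{\cR}=O(E^{-1})~,\qquad
\frac{\cR''\chi^2-\cR't}{\cR}=O(E^{2/99})~,\qquad
\frac{\cR''\chi+\cR'w(1-\chi)}{\cR}=O(1)~.
\]
In the boosted frame $(E^{1/2}D_-,E^{-1/2}D_+)$ all components are bounded, and so is every polynomial invariant of the Riemann tensor.

\begin{thebibliography}{99}
\bibitem{Haw} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{HMP} S.~Hossenfelder, L.~Modesto and I.~Pr\'emont-Schwarz, Phys. Rev. D {\bf 81}, 044036 (2010).
\bibitem{Mod} L.~Modesto, Int. J. Theor. Phys. {\bf 49}, 1649 (2010).
\bibitem{Hay} S.~A.~Hayward, Phys. Rev. Lett. {\bf 96}, 031103 (2006).
\bibitem{BMM} E.~G.~Brown, R.~B.~Mann and L.~Modesto, Phys. Rev. D {\bf 84}, 104041 (2011).
\bibitem{BC} V.~Boyanov and R.~Carballo-Rubio, arXiv:2506.14875.
\bibitem{ZC} C.~Zhang and Z.~Cao, arXiv:2611.11099.
\bibitem{BF} M.~Bobula and F.~Fazzini, arXiv:2611.31399.
\bibitem{CR1} R.~Carballo-Rubio, F.~Di Filippo, S.~Liberati and M.~Visser, Phys. Rev. Lett. {\bf 133}, 181402 (2024).
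\bibitem{FZ} V.~P.~Frolov and A.~Zelnikov, Phys. Rev. D {\bf 95}, 124028 (2017).
\bibitem{CR2} R.~Carballo-Rubio, F.~Di Filippo, S.~Liberati and M.~Visser, arXiv:2607.03916.
\bibitem{Class} \emph{Classification of global structures of evaporating regular black holes with infinite periods of time}, arXiv:2508.21315.
\bibitem{BO} T.~Banks and M.~O'Loughlin, Phys. Rev. D {\bf 48}, 698 (1993).
\bibitem{LO} D.~A.~Lowe and M.~O'Loughlin, Phys. Rev. D {\bf 48}, 3735 (1993).
\bibitem{BFK} J.~Barenboim, A.~V.~Frolov and G.~Kunstatter, Phys. Rev. Research {\bf 6}, L032055 (2024); Phys. Rev. D {\bf 111}, 104068 (2025), arXiv:2503.03191. We use Eqs.~(5), (21), (22) and (24) of the latter.
\bibitem{Eas} D.~A.~Easson, arXiv:2606.09983.
\bibitem{GMNP} C.~Garc\'ia-P\'erez, F.~J.~Mara\~n\'on-Gonz\'alez, J.~Navarro-Salas and S.~Pla, arXiv:2607.07806.
\bibitem{FMM} V.~P.~Frolov, M.~A.~Markov and V.~F.~Mukhanov, Phys. Rev. D {\bf 41}, 383 (1990).
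\bibitem{TMB} M.~Trodden, V.~F.~Mukhanov and R.~H.~Brandenberger, Phys. Lett. B {\bf 316}, 483 (1993).
\bibitem{BrF} K.~A.~Bronnikov and J.~C.~Fabris, Phys. Rev. Lett. {\bf 96}, 251101 (2006).
\bibitem{CMN} B.~Carr, J.~Mureika and P.~Nicolini, JHEP {\bf 07}, 052 (2015).
\bibitem{Ell} H.~G.~Ellis, J. Math. Phys. {\bf 14}, 104 (1973).
\bibitem{Pol} A.~M.~Polyakov, Phys. Lett. B {\bf 103}, 207 (1981).
\bibitem{RST} J.~G.~Russo, L.~Susskind and L.~Thorlacius, Phys. Rev. D {\bf 46}, 3444 (1992).
\bibitem{BiC} A.~Bilal and C.~G.~Callan, Nucl. Phys. B {\bf 394}, 73 (1993).
\bibitem{PS} Y.~Park and A.~Strominger, arXiv:hep-th/9210017.
\bibitem{Bil} A.~Bilal, arXiv:hep-th/9301021.
\bibitem{ATV} A.~Ashtekar, V.~Taveras and M.~Varadarajan, Phys. Rev. Lett. {\bf 100}, 211302 (2008).
\bibitem{QBM} \emph{Quantum-corrected Bondi mass for 2D Hawking radiation}, arXiv:2510.18298.
\bibitem{GLS} G.~J.~Galloway, E.~Ling and J.~Sbierski, Commun. Math. Phys. {\bf 359}, 937 (2018).
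\bibitem{Wall} A.~C.~Wall, Class. Quant. Grav. {\bf 30}, 165003 (2013).
\end{thebibliography}

\end{document}
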